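\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\title{Partial simplifications of the classification of optimal binary subspace codes of length 8, constant dimension 4 and minimum distance 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Heinlein, Honold, Kiermaier, Kurz and Wassermann showed by computer that $A_2(8,6;4)=257$ and that there are two types of optimal codes. This note falls short of a complete simpler proof of their theorem. We prove two partial results. First, a short counting argument gives the bound $257$, with equality only for extended lifted MRD codes, whenever some solid is disjoint from at least $215$ codewords. The argument works in every dimension $k\ge4$. Second, the linear programs that took about $79\%$ of the original computing time are equivalent to programs with at most $1435$ variables, instead of $200\,787$.
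\end{abstract}

\section{Introduction}

Let $V=\F_2^{2k}$. In this note a \emph{code} is a set of $k$-dimensional subspaces of $V$, its \emph{codewords}, any two of which meet in dimension at most $1$. Equivalently, the minimum subspace distance is at least $2k-2$. The largest size of a code is denoted by $A_2(2k,2k-2;k)$. Two subspaces are \emph{disjoint} if they meet in $\{0\}$.

A lifted maximum rank distance (LMRD) code has $4^k$ codewords and can be extended by one more. For $k=3$ this is not optimal, since $A_2(6,4;3)=77$ \cite{HKK77}. For $k=4$, Etzion and Silberstein \cite[Theorem~10]{ES} proved that it is optimal among the codes containing an LMRD code. Heinlein and Kurz \cite{HK} lowered the general upper bound from $289$ to $272$ by computer. The problem was then settled as follows.

\begin{fact}[{\cite[Theorem~1]{HHKKW}}]\label{fact:main}
$A_2(8,6;4)=257$. The codes of this size form two isomorphism classes, and each of them is an extended LMRD code.
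\end{fact}

The proof in \cite{HHKKW} took $48\,273$ hours of computation, and we know of no other. \emph{We have not found a self-contained simpler proof of Fact~\ref{fact:main} at full strength.} Our main theorem proves its bound and its structural statement by hand, under an additional hypothesis.

\begin{theorem}\label{thm:main}
Let $k\ge4$, and let $\C$ be a code such that some $k$-dimensional subspace $S$ is disjoint from more than $4^k-3(2^k-2)$ codewords. Then $\#\C\le4^k+1$. If equality holds, then $\C$ consists of an LMRD code disjoint from $S$ and one codeword that meets $S$ in dimension at least $k-1$.
\end{theorem}

For $k=4$ the hypothesis asks for $215$ codewords disjoint from $S$, where the bound of \cite{ES} needs $256$. The theorem also restricts any example with more than $4^k+1$ codewords for larger $k$, whose existence is asked about in \cite{HHKKW}. It fails for $k=3$: one of the codes of size $77$ in \cite{HKK77} has $56$ codewords disjoint from a plane.

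The count of isomorphism classes needs one computer result, the uniqueness of an MRD code (Fact~\ref{fact:mrd} below).

\begin{corollary}\label{cor:types}
Let $k=4$. The codes of size at least $257$ in which $215$ codewords are disjoint from a common solid have size $257$ and form exactly two isomorphism classes.
\end{corollary}

Our second result applies to all codes and concerns the most expensive step of the known proof.

\begin{theorem}\label{thm:lp}
Each of the $15\,160$ linear programs in $200\,787$ variables that are solved in \cite[Section~6.1]{HHKKW} has the same optimal value as the program \eqref{eq:small} below, which has at most $1435$ variables.
\end{theorem}

The proofs of both theorems use no computer results. The closest earlier work to Theorem~\ref{thm:main} is \cite{ES}. Reusing the lines freed by deleting codewords from an LMRD code is the method of \cite{HKK77}, and our count of pairs is in the style of Johnson \cite{J}. The related question of completing a nearly full MRD code is treated in \cite{K}. Programs indexed by the planes of a hyperplane were introduced in \cite{HK,HHKKW}; see also the thesis \cite{H}, with which we have not compared Theorem~\ref{thm:lp}. Averaging a linear program over its symmetries is standard \cite{BHJ}.

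Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:outline} says which parts of the computer proof remain. Section~\ref{sec:sub} contains three counting lemmas. Theorem~\ref{thm:lp} is proved in Section~\ref{sec:lp}, and Theorem~\ref{thm:main} and its corollary in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

Subspaces of dimension $1,2,3,4$ are called points, lines, planes and solids. Two subspaces are \emph{incident} if one contains the other. No line lies in two codewords. The \emph{degree} of a point or hyperplane is the number of codewords incident with it. Isomorphisms of codes are generated by $\operatorname{GL}(V)$ and a polarity.

For $k=4$ all degrees are at most $17$, because $\F_2^7$ contains at most $17$ pairwise disjoint planes \cite{B}. A \emph{hyperplane configuration} is a code of size $f\in\{16,17\}$ whose solids lie in a fixed hyperplane $H$. Any two of these solids span $H$ and meet in exactly one point.

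Write $V=X\oplus S$ with $\dim S=k$. The $k$-spaces disjoint from $S$ are the graphs of the linear maps $X\to S$. Two graphs meet in at most a point if and only if the difference of the maps has rank at least $k-1$. Hence a code consisting of $4^k$ codewords disjoint from $S$ is the same thing as an LMRD code. For $k=4$, the lifted Gabidulin code is
\[
\mathcal G=\bigl\{\{(x,ax+bx^2)\mid x\in\F_{16}\}\bigm| a,b\in\F_{16}\bigr\},
\qquad S=\{0\}\times\F_{16}.
\]

\begin{fact}[{\cite[Theorem~4]{HHKKW}}]\label{fact:mrd}
Every set of $256$ binary $4\times4$ matrices with pairwise rank distance at least $3$ is equivalent to the Gabidulin code.
\end{fact}

This was obtained by computer. We use it only in Corollary~\ref{cor:types}.

\section{General outline and what remains}\label{sec:outline}

The proof in \cite{HHKKW} starts from the classification of hyperplane configurations into $715+14\,445$ types \cite{HKKspread}. Its first phase solves one linear program for each type, which took $38\,272$ hours, and then treats $38$ survivors with a second, binary, model. Three further phases add the codewords through a point outside $H$ and solve more linear and binary programs.

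Theorem~\ref{thm:lp} moves the whole first phase into the hyperplane, so that one small model serves for both of its steps. The optimal values do not change, and so no new computation is needed to justify this. Lemma~\ref{lem:32} narrows the second phase. We have not measured the effect on running times. A complete proof of Fact~\ref{fact:main} along these lines still needs the classification in \cite{HKKspread}, the solution of the smaller programs, the three later phases, and Fact~\ref{fact:mrd}.

By Corollary~\ref{cor:types}, everything in this list except Fact~\ref{fact:mrd} could be replaced by a direct proof of one statement: \emph{every code of size $257$ in $\F_2^8$ has $215$ codewords disjoint from a common solid.} We have no such proof. Averaging over all solids gives only $\lceil257\cdot2^{16}/200\,787\rceil=84$.

\section{Substructures}\label{sec:sub}

Fix a code $\C$ and a $k$-space $S$. Call a codeword $U$ \emph{intermediate} if $1\le\dim(U\cap S)\le k-2$. For a point $P\not\le S$ put
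\[
\delta(P)=2^k-\#\{U\in\C\mid P\le U,\ U\cap S=\{0\}\}.
\]

\begin{lemma}\label{lem:local}
Let $k\ge4$ and $P\not\le S$. Then $\delta(P)\ge0$. If $P$ lies on an intermediate codeword, then $\delta(P)\ge2$, and if it lies on two, then $\delta(P)\ge4$. Consequently, if $P$ lies on at least $u\ge 0$ intermediate codewords, then
\[
u(7-u)\le3\delta(P).
\]
\end{lemma}

\begin{proof}
Put $W=S+P$, and let $K\ge W$ be a $(k+2)$-space. Exactly $2^k$ lines through $P$ lie in $K$ but not in $W$.

Let $U\ge P$ be a codeword and $j=\dim(U\cap S)$. Then $U\cap W=(U\cap S)+P$ has dimension $j+1$, so $\dim(U+W)=2k-j$. If $K\le U+W$, then $\dim(U\cap K)=j+2$, and $U$ contains exactly $2^j$ of the $2^k$ lines. For $j=0$ this applies to every $K$. Since no line lies in two codewords,
\[
\delta(P)\ge\sum_U2^{\dim(U\cap S)},
\]
where $U$ runs over the codewords through $P$ with $U\cap S\ne\{0\}$ and $K\le U+W$. In particular $\delta(P)\ge0$.

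If $U$ is intermediate, then $\dim(U+W)\ge k+2$. So we can choose $K\le U+W$ and obtain $\delta(P)\ge2^j$. It remains to consider two codewords $U,U'$ through $P$ that both have $j=1$. The hyperplanes $U+W$ and $U'+W$ meet in dimension at least $2k-2\ge k+2$. Choosing $K$ in their intersection gives $\delta(P)\ge4$.

Finally, $u(7-u)$ equals $0$ for $u=0$, equals $6$ for $u=1$, and is at most $12$ for every integer $u$.
\end{proof}

In the rest of this section and in the next one, $k=4$. For a hyperplane configuration $F$ in $H$, let $\A(F)$ be the set of planes of $H$ that meet every member of $F$ in at most a point.

\begin{lemma}\label{lem:planes}
We have $\#\A(F)\le1435$ if $\#F=16$, and $\#\A(F)\le1152$ if $\#F=17$.
\end{lemma}

\begin{proof}
Put $f=\#F$. For each of the $11\,811$ planes $E\le H$, let $z(E)$ be the number of $U\in F$ with $\dim(E\cap U)\ge2$. If $z(E)\ge2$, all these intersections are lines. The corresponding spaces $(E+U)/E$ are then lines of the $4$-space $H/E$, and any two of them span it. So they are pairwise disjoint, and $z(E)\le5$.

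A solid of $H$ contains $15$ planes and meets $35\cdot28$ others in a line. Hence $\sum_Ez(E)=995f$.

A plane that meets two members $U,U'$ of $F$ in lines is spanned by a line of $U$ and a line of $U'$, both through the point $U\cap U'$. Each of the $7\cdot7$ choices gives a different such plane. Hence $\sum_E\binom{z(E)}2=49\binom f2$.

For any three members of $F$, some plane meets each of them in a line. If their three pairwise intersection points are distinct, these points are not collinear and span such a plane. Otherwise the three solids pass through one point $Q$ and give three pairwise disjoint planes in the $6$-space $H/Q$. These planes have a transversal line, and we take its preimage. Hence $\sum_E\binom{z(E)}3\ge\binom f3$.

For $z=0,\dots,5$, the expression $1-z+\binom z2-\frac35\binom z3$ takes the values $1,0,0,\frac25,\frac35,0$. Summing it over all $E$ gives
\[
\#\A(F)\le11\,811-995f+49\binom f2-\frac35\binom f3.
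\]
The right side is $1435$ for $f=16$ and $1152$ for $f=17$.
\end{proof}

\begin{lemma}\label{lem:32}
Suppose that $\#\C\ge257$ and that no point or hyperplane has degree $17$. Then there are a point and a hyperplane that are not incident and both have degree $16$.
\end{lemma}

\begin{proof}
The degrees of the $255$ points add up to at least $257\cdot15=255\cdot15+30$. So at least $30$ points have degree $16$, and they span a space of dimension at least $5$. Dually, the hyperplanes of degree $16$ intersect in a space of dimension at most $3$. Thus one of the points lies outside one of the hyperplanes.
\end{proof}

In this case \cite[Lemma~2]{HHKKW} supplies a point of degree at least $15$. By Lemma~\ref{lem:32}, the second phase may be restricted to $16+16$ codewords in which, by duality, both halves have survived the first phase.

\section{Linear programming models}\label{sec:lp}

Let $F$ be a hyperplane configuration of size $f$ in $H$. The program of \cite[Lemma~4 and Section~6.1]{HHKKW} has a variable $x_U\ge0$ for each solid $U$ of $V$. Writing $x(X)$ for the sum of the $x_U$ over the solids incident with $X$, it reads
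\begin{equation}\label{eq:large}
\max\ \sum_Ux_U\quad\text{subject to}\quad
\begin{cases}
x_U=1&\text{for }U\in F,\\
x(X)\le f&\text{for }\dim X\in\{1,7\},\\
x(X)\le1&\text{for }\dim X\in\{2,6\}.
\end{cases}
\end{equation}

Our program has a variable $y_E\ge0$ for each $E\in\A(F)$. For $X\le H$, let $y(X)$ be the sum of the $y_E$ over the planes incident with $X$, and let $t(X)$ be the number of members of $F$ incident with $X$. The program is
\begin{equation}\label{eq:small}
\max\ f+\sum_Ey_E\quad\text{subject to}\quad
\begin{cases}
y(X)\le\min\{16,\,f-t(X)\}&\text{for }\dim X=1,\\
y(X)\le1&\text{for }\dim X=2,\\
y(X)\le4&\text{for }\dim X=5,\\
y(X)\le2(f-t(X))&\text{for }\dim X=6.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Lemma~\ref{lem:planes} bounds the number of variables. It remains to compare the optimal values.

Let $x$ be feasible for \eqref{eq:large}. The constraint at $H$ forces $x_U=0$ for every solid $U\le H$ outside $F$. The line constraints force $x_U=0$ if $U\not\le H$ and $U\cap H\notin\A(F)$.

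Let $\lambda$ be the linear form with kernel $H$. The $128$ maps $v\mapsto v+\lambda(v)h$ with $h\in H$ form a group that fixes $H$ pointwise, and so preserves \eqref{eq:large}. For each plane $E\le H$, this group is transitive on the $16$ solids $U$ with $U\cap H=E$, which we call the \emph{lifts} of $E$. Averaging $x$ over the group preserves feasibility and the objective value. We may therefore restrict to vectors that equal $1$ on $F$, equal $y_E/16$ on the lifts of each $E\in\A(F)$, and vanish elsewhere. The objective value of such a vector is $f+\sum_Ey_E$. We now translate the constraints of \eqref{eq:large}.

First let $X\le H$. A point gives $t(X)+y(X)\le f$. A line gives $t(X)+y(X)\le1$, which is equivalent to $y(X)\le1$ because $t(X)=1$ implies $y(X)=0$. The constraints at $H$ and at the $6$-spaces of $H$ hold automatically.

Now let $X\not\le H$, and put $X_0=X\cap H$.
\begin{itemize}
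\item A point $X$ lies in one lift of each plane, which gives $\sum_Ey_E\le16f$. This is redundant: summing the constraints at the $127$ points of $H$ gives $7\sum_Ey_E\le127f-15f$.
\item A line $X$ lies in one lift of each plane through $X_0$, which gives $y(X_0)\le16$.
\item A $6$-space $X$ contains four lifts of each plane of $X_0$, which gives $t(X_0)+y(X_0)/4\le1$. A solid and a plane in a $5$-space share a line, so $t(X_0)=1$ implies $y(X_0)=0$. The constraint is thus equivalent to $y(X_0)\le4$.
\item A hyperplane $X$ contains eight lifts of each plane of $X_0$, which gives $t(X_0)+y(X_0)/2\le f$.
\end{itemize}
Every subspace of $H$ of dimension $1$, $5$ or $6$ occurs as some $X_0$. So we have obtained exactly the constraints of \eqref{eq:small}.
\end{proof}

The binary model of \cite[Lemma~5]{HHKKW} uses the same planes, but allows up to $7$ of them in a $5$-space. If the constraints of \eqref{eq:small} are added to it, it remains valid, and its linear relaxation is at least as strong as \eqref{eq:large}. This one model therefore excludes every configuration that is excluded in the first phase of \cite{HHKKW}.

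\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=2^k-1$, and let $4^k-m$ be the number of codewords disjoint from $S$. The hypothesis says that $m\le3s-4$. There are $2^ks$ points outside $S$, and each codeword disjoint from $S$ contains $s$ of them. Hence
\begin{equation}\label{eq:delta}
\sum_{P\not\le S}\delta(P)=4^ks-(4^k-m)s=sm,
\end{equation}
and $m\ge0$ by Lemma~\ref{lem:local}.

Assume that $\#\C\ge4^k+1$. Two hyperplanes of $S$ share a line, so at most one codeword meets $S$ in dimension at least $k-1$. Thus at least $m$ codewords are intermediate.

Suppose that $m\ge1$. Choose exactly $m$ intermediate codewords, and let $u(P)$ be the number of them through a point $P$ of $V$. Each has $s$ points, and any two share at most one. Therefore
\[
\sum_Pu(P)\bigl(7-u(P)\bigr)=6\sum_Pu(P)-\sum_Pu(P)\bigl(u(P)-1\bigr)\ge6sm-m(m-1).
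\]
By Lemma~\ref{lem:local} and \eqref{eq:delta}, the points outside $S$ contribute at most $3sm$ to the left side. Hence
\begin{equation}\label{eq:key}
m(3s+1-m)\le\sum_{P\le S}u(P)\bigl(7-u(P)\bigr).
\end{equation}

We bound the right side of \eqref{eq:key} in two ways. First, $u(7-u)\le6u$, and an intermediate codeword has at most $2^{k-2}-1<s/4$ points in $S$. So the right side is less than $\frac32sm$, which gives $m>\frac32s+1>5$. Second, $u(7-u)\le12$, so the right side is at most $12s$. But on the interval $5\le m\le3s-4$, the left side is concave and equals $15s-20$ at both ends. As $s\ge15$, we have $15s-20>12s$, a contradiction.

Thus $m=0$, and the codewords disjoint from $S$ form an LMRD code. By \eqref{eq:delta}, $\delta$ vanishes identically. An intermediate codeword would contain a point outside $S$, so by Lemma~\ref{lem:local} there is none. Hence there is exactly one further codeword, and it meets $S$ in dimension at least $k-1$.
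\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:types}]
The orbit argument is that of \cite[Corollary~3]{HHKKW}. By Theorem~\ref{thm:main} and Fact~\ref{fact:mrd}, we may assume that $\C=\mathcal G\cup\{T\}$ with $\dim(T\cap S)\ge3$. Conversely, every such solid $T$ meets each member of $\mathcal G$ in at most a point, and so gives a code of size $257$.

If $T\ne S$, then $T$ is spanned by $\{0\}\times Y$ and a vector $(x_0,y_0)$, where $Y$ is a plane of $\F_{16}$ and $x_0\ne0$. The maps
\[
(x,y)\mapsto(\alpha x,\beta y+\gamma x),\qquad\alpha,\beta\in\F_{16}^\times,\ \gamma\in\F_{16},
\]
preserve $\mathcal G$ and $S$. We can choose $\beta$ to move $Y$ to the kernel of the trace, and then $\alpha$ and $\gamma$ to move $(x_0,y_0)$ to $(1,0)$. So all $T\ne S$ give isomorphic codes.

In $\mathcal G$, the points outside $S$ and the hyperplanes not containing $S$ have degree $16$, and all other points and hyperplanes have degree $0$. Hence no point or hyperplane has degree $17$ in $\mathcal G\cup\{S\}$. For $T\ne S$, the points of $T$ outside $S$ have degree $17$ in $\mathcal G\cup\{T\}$. The two codes are therefore not isomorphic, even under a polarity.
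\end{proof}

\end{document}
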